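\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\pma}{pm}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{Random perfect matchings in regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granet and Joos showed that a uniformly random perfect matching of a dense $d$-regular robust expander on $n$ vertices uses any given edge with probability $(1+o(1))d^{-1}$, and that the number of edges it shares with a fixed matching is asymptotically Poisson.
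We give a short proof of both statements, which also reduces the error terms to $O(n^{-1})$.
Instead of counting long alternating cycles with rapidly mixing random walks, we exchange a single edge of a near-perfect matching and apply a maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Kahn and Kim~\cite{KK} proved that a uniformly random matching of a regular graph of large degree misses each vertex with asymptotically the same probability.
Does a uniformly random \emph{perfect} matching treat the edges equally evenly?
In general it does not, since a regular graph may have an edge which every perfect matching is forced to use.
Granet and Joos~\cite{GJ} showed that it does if the graph is dense and satisfies a robust form of Hall's condition.
The purpose of this paper is to give a simpler proof of their result.

Let $G$ be a graph on $n$ vertices and let $\nu,\tau>0$.
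For $S\subseteq V(G)$, put
\[RN_{\nu,G}(S)\coloneqq\{v\in V(G): |N_G(v)\cap S|\geq \nu n\}.\]
The graph $G$ is a \emph{robust $(\nu,\tau)$-expander} if $\tau n\leq |S|\leq (1-\tau)n$ implies $|RN_{\nu,G}(S)|\geq |S|+\nu n$.
Let $\cP(G)$ be the set of perfect matchings of $G$, let $\pma(G)$ be its size, and let $U(\cP(G))$ be the uniform distribution on it.
Throughout, the constants implicit in $O(\cdot)$ depend only on the parameters $\delta$ and $\nu$ below.

\begin{thm}\label{thm:edge}
Let $\delta,\nu>0$, let $n$ be even and sufficiently large in terms of $\delta$ and $\nu$, and let $d\geq\delta n$.
Suppose that $G$ is a $d$-regular robust $(\nu,\frac{\delta}{2})$-expander on $n$ vertices and $M\sim U(\cP(G))$.
Then every $e\in E(G)$ satisfies
\[\bP[e\in M]=(1+O(n^{-1}))d^{-1}.\]
\end{thm}

The main theorem concerns many disjoint edges at once.
We write $\Po(\lambda)$ for the Poisson distribution with mean $\lambda$, and $\dTV(X,Y)\coloneqq\frac12\sum_{k}|\bP[X=k]-\bP[Y=k]|$ for the total variation distance between integer-valued random variables.

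\begin{thm}\label{thm:main}
In the setting of Theorem~\ref{thm:edge}, let $N$ be a matching in $G$, let $X\coloneqq|M\cap N|$, and let $Y\sim\Po(d^{-1}|N|)$.
Then $\dTV(X,Y)\to 0$ as $n\to\infty$, uniformly in $d$, $G$, and $N$.
\end{thm}

These are Theorems~1.1 and~1.2 of~\cite{GJ}, with the explicit choice $\tau=\frac{\delta}{2}$ and with $O(n^{-1})$ in place of $o(1)$ in the former.
In Section~\ref{sec:conclusion}, we show that the distance in Theorem~\ref{thm:main} is also $O(n^{-1})$, and we recover the results of~\cite{GJ} on regular subgraphs and bipartite graphs.

Theorem~\ref{thm:main} implies that the proportion of perfect matchings of $G$ which avoid a given one is $(1+o(1))e^{-\frac{n}{2d}}$.
For balanced complete multipartite graphs, this extension of the classical count of derangements was conjectured by Johnston, Kayll, and Palmer~\cite{JKP} and first proved by Spiro and Surya~\cite{SS}.

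\bigskip

The idea of the proof is to study matchings which miss exactly one vertex, the \emph{hole}, in a graph obtained from $G$ by deleting a few vertices.
We show that the hole of a random such matching is almost uniformly distributed (see Lemma~\ref{lm:hole}).
In particular, it lies in each neighbourhood with about the same probability.
It follows that deleting any two vertices divides the number of perfect matchings by about $d$ (see Lemma~\ref{lm:ratio}), which gives both theorems.

To locate the hole, match it to a random neighbour, whose former partner becomes the new hole.
This move is reversible, so it changes any quantity by zero on average.
Given a set $S$, we construct a quantity which the move decreases, in expectation, by about $1-\frac{|S|}{n}$ if the hole is in $S$ and by about $-\frac{|S|}{n}$ otherwise.
Hence the hole is in $S$ with probability about $\frac{|S|}{n}$.
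The construction amounts to solving a system of $n$ linear equations, and robust expansion is used only to show that this system has a bounded solution (see Lemma~\ref{lm:max}).

\bigskip

The only earlier proof of these theorems that we know of is the one in~\cite{GJ}.
It switches along alternating cycles of length about $2\log^2 n$.
To count them, it passes to auxiliary digraphs, makes these regular by a lemma of K\"uhn and Osthus~\cite{KO}, applies a mixing estimate of Joos and K\"uhn~\cite{JK}, and discards the walks which intersect themselves.
None of these steps is needed here.
We retain from~\cite{GJ} the iteration of robust neighbourhoods, and our linear system is built from essentially the transition matrix of their alternating walk.
The move of the hole is familiar from the Markov chain on matchings analysed by Jerrum and Sinclair~\cite{JS}.
Combining a reversible move with the solution of a linear equation is the idea of Stein's method of exchangeable pairs~\cite{Stein,CDM}, and allowing the equation to vary slowly with the state is a standard device in stochastic approximation~\cite{BMP,AM}.
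We use no result from these works.

\section{Proof}

We begin with a maximum principle for robust expanders (Lemma~\ref{lm:max}).
It gives the distribution of the hole (Lemma~\ref{lm:hole}), and this in turn gives the ratio estimate (Lemma~\ref{lm:ratio}) behind Theorems~\ref{thm:edge} and~\ref{thm:main}.

\subsection{Robust expanders}

From now on, $G$ is as in Theorem~\ref{thm:edge} and $V\coloneqq V(G)$.
Decreasing $\nu$ weakens the hypothesis, so we may assume that $\nu\leq\frac{\delta}{2}\leq\frac12$.
If $|S|>(1-\frac{\delta}{2})n$, then every vertex has at least $d-\frac{\delta n}{2}\geq\nu n$ neighbours in $S$.
Therefore,
\begin{equation}\label{eq:expand}
|RN_{\nu,G}(S)|\geq\min\{|S|+\nu n,\,n\}\qquad\text{for all $S\subseteq V$ with $|S|\geq \tfrac n2$.}
\end{equation}

For a permutation $\pi$ of $V$ and a function $g\colon V\to\mathbb{R}$, define $\|g\|\coloneqq\max_{v\in V}|g(v)|$ and
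\[L_\pi g(v)\coloneqq\frac1d\sum_{w\in N_G(v)}\big(g(v)-g(\pi(w))\big).\]
Let $W$ be the vector space of all $g\colon V\to\mathbb{R}$ with $\sum_{v\in V}g(v)=0$.
Set $\ell\coloneqq\lceil\nu^{-1}\rceil$ and $K\coloneqq4\nu^{-\ell}$.

\begin{lm}\label{lm:max}
For every permutation $\pi$ of $V$, the linear map $L_\pi$ is a bijection from $W$ to $W$, and $\|g\|\leq K\|L_\pi g\|$ for all $g\in W$.
\end{lm}

\begin{proof}
Let $g\in W$, let $\eta\coloneqq\|L_\pi g\|$, and let $m$ be a median of the values of $g$.
Define $S_0\coloneqq\{v: g(v)\geq m\}$ and $S_{i+1}\coloneqq RN_{\nu,G}(\pi^{-1}(S_i))$.
By~\eqref{eq:expand}, we have $S_\ell=V$.
Put $f\coloneqq g-\min g\geq0$ and let $a_i$ be the minimum of $f$ on $S_i$.
As $L_\pi f=L_\pi g$, each $v\in S_{i+1}$ satisfies
\[f(v)+\eta\geq\frac1d\sum_{w\in N_G(v)}f(\pi(w))\geq\frac{\nu n}{d}a_i\geq\nu a_i.\]
Thus $a_{i+1}\geq\nu a_i-\eta$, and so $0=a_\ell\geq\nu^\ell a_0-2\eta$.
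Hence $m-\min g\leq a_0\leq\frac12K\eta$.
The same argument for $-g$ gives $\max g-m\leq\frac12K\eta$.
Since $g$ sums to zero, $\|g\|\leq\max g-\min g\leq K\eta$.

In particular, $L_\pi$ is injective on the finite-dimensional space $W$.
It maps $W$ into $W$ because $G$ is regular and $\pi$ is a permutation, so it is a bijection.
\end{proof}

\subsection{Near-perfect matchings}

For a subgraph $H$ of $G$ (not necessarily spanning), let $\cQ(H)$ be the set of matchings of $H$ which cover all but exactly one vertex of $H$.
For $M\in\cQ(H)$, we call this vertex the \emph{hole} of $M$ and denote it by $h(M)$.

\begin{lm}\label{lm:hole}
Let $s\geq1$ and let $H\subseteq G$ have minimum degree at least $d-s$.
Then, for every $S\subseteq V$,
\[|\{M\in\cQ(H): h(M)\in S\}|=\frac{|S|+O(s)}{n}\,|\cQ(H)|.\]
\end{lm}

\begin{proof}
We regard each $M\in\cQ(H)$ also as the permutation of $V$ which swaps the ends of each edge of $M$ and fixes all other vertices.
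Let $\varphi\coloneqq\mathbf{1}_S-\frac{|S|}{n}\in W$.
By Lemma~\ref{lm:max}, for each $M\in\cQ(H)$ there is $g_M\in W$ with
\[L_Mg_M=\varphi\qquad\text{and}\qquad\|g_M\|\leq K.\]

Consider a pair $(M,w)$ with $M\in\cQ(H)$ and $w\in N_H(h(M))$.
Obtain $M'\in\cQ(H)$ from $M$ by replacing the edge at $w$ with the edge joining $w$ to $h(M)$.
Then $h(M')=M(w)$, and $(M,w)\mapsto(M',w)$ is an involution on the set of these pairs.
Consequently,
\begin{equation}\label{eq:swap}
\sum_{(M,w)}\big(g_M(h(M))-g_{M'}(h(M'))\big)=0.
\end{equation}
The permutations $M$ and $M'$ differ at only three vertices, and $L_Mg_M=L_{M'}g_{M'}$.
So Lemma~\ref{lm:max} gives
\[\|g_M-g_{M'}\|\leq K\|L_M(g_M-g_{M'})\|=K\|(L_{M'}-L_M)g_{M'}\|\leq\frac{6K^2}{d}.\]
Therefore, the terms of~\eqref{eq:swap} which belong to a fixed $M$, with hole $x$, add up to
\[\sum_{w\in N_H(x)}\big(g_M(x)-g_M(M(w))\big)+O(1)=d\,L_Mg_M(x)+O(s)=d\,\varphi(x)+O(s),\]
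where we used that $|N_G(x)\setminus N_H(x)|\leq s$.
Summing over $M$ and dividing by $d\geq\delta n$, we obtain $\sum_{M\in\cQ(H)}\varphi(h(M))=O(\frac sn)|\cQ(H)|$, which is the assertion.
\end{proof}

\subsection{Ratio estimates}

We now determine how the number of perfect matchings changes when vertices are deleted.
Theorems~\ref{thm:edge} and~\ref{thm:main} use the next lemma for $H=G$ and fixed $k$; the general form is for Section~\ref{sec:conclusion}.

\begin{lm}\label{lm:ratio}
Let $1\leq k,s\leq\sqrt n$ and let $H\subseteq G$ have minimum degree at least $d-s$.
Then every set $U$ of $2k$ vertices of $H$ satisfies
\[\pma(H-U)=\Big(1+O\Big(\frac{k(k+s)}{n}\Big)\Big)d^{-k}\pma(H).\]
\end{lm}

\begin{proof}
We first treat $U=\{u,v\}$, allowing any $s$ with $1\leq s\leq3\sqrt n$.
Let $w\in N_H(u)\setminus\{v\}$ and $H'\coloneqq H-\{u,v,w\}$.
Deleting the edge at $w$ is a bijection from $\cP(H-\{u,v\})$ to the set of matchings in $\cQ(H')$ whose hole lies in $N_H(w)$.
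As $H'$ has minimum degree at least $d-s-3$, Lemma~\ref{lm:hole} gives
\[\pma(H-\{u,v\})=\frac{d+O(s)}{n}\,|\cQ(H')|.\]
Exchanging the roles of $v$ and $w$ yields the same estimate for $\pma(H-\{u,w\})$.
Thus $\pma(H-\{u,w\})=(1+O(\frac sn))\pma(H-\{u,v\})$, and this is trivially true for $w=v$ as well.
Hence
\[\pma(H)=\sum_{w\in N_H(u)}\pma(H-\{u,w\})=\Big(1+O\Big(\frac sn\Big)\Big)d\,\pma(H-\{u,v\}).\]
For general $U$, delete its vertices two at a time.
The minimum degree stays at least $d-s-2k$, so each of the $k$ steps multiplies the number of perfect matchings by $(1+O(\frac{k+s}{n}))d^{-1}$.
Since $k(k+s)\leq2n$, the lemma follows.
\end{proof}

The statements of the theorems presuppose that $G$ has a perfect matching, and Lemma~\ref{lm:ratio} confirms this.
Indeed, $E(G)$ splits into $d+1$ matchings by Vizing's theorem, and the largest of them misses an even set $U$ of at most $\frac{n}{d+1}\leq\delta^{-1}$ vertices.
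So $\pma(G-U)>0$, which forces $\pma(G)>0$.

\subsection{Proof of Theorems \ref{thm:edge} and \ref{thm:main}}

Let $M\sim U(\cP(G))$.
By Lemma~\ref{lm:ratio} with $H=G$ and $s=1$, every matching $F$ in $G$ with $k\leq\sqrt n$ edges satisfies
\begin{equation}\label{eq:joint}
\bP[F\subseteq M]=\frac{\pma(G-V(F))}{\pma(G)}=\Big(1+O\Big(\frac{k^2}{n}\Big)\Big)d^{-k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
This is the case $k=1$ of~\eqref{eq:joint}.
\end{proof}

Write $(x)_k\coloneqq x(x-1)\cdots(x-k+1)$.
We use the method of moments in its textbook form (see~\cite[Section~6.1]{JLR}): if $X_1,X_2,\dots$ are finite sums of indicator variables and $\mu\geq0$ is such that $\bE[(X_i)_k]\to\mu^k$ for each fixed $k\geq1$, then $X_i$ converges to $\Po(\mu)$ in distribution.
For integer-valued variables, this is the same as convergence in total variation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
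If the theorem fails for some $\delta$ and $\nu$, then there is a sequence of instances with $n\to\infty$ along which $\dTV(X,Y)$ is bounded away from zero.
As $d^{-1}|N|\leq\delta^{-1}$, we may pass to a subsequence on which $d^{-1}|N|$ has a limit $\mu$.
For each fixed $k$, \eqref{eq:joint} gives
\[\bE[(X)_k]=(1+o(1))\,(|N|)_k\,d^{-k}\to\mu^k.\]
Hence both $X$ and $Y$ converge to $\Po(\mu)$ in total variation, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have deduced the two theorems from the fact that the hole of a random near-perfect matching is almost uniform.
The same lemmas give the further results of~\cite[Sections~3.1 and~3.2]{GJ}, with explicit error terms.

\subsection{Regular subgraphs}

Answering a question from~\cite{SS}, Granet and Joos~\cite[Theorem~3.1]{GJ} extended Theorem~\ref{thm:main} to spanning $r$-regular subgraphs $N$ with $r\leq n^{\frac{1}{50}}$.
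The following result covers all subgraphs of maximum degree $o(\sqrt n)$.
Its case $r=1$ is Theorem~\ref{thm:main} with error $O(n^{-1})$, and its proof does not use the method of moments.

\begin{thm}\label{thm:reg}
In the setting of Theorem~\ref{thm:edge}, let $r\geq1$ and let $N\subseteq G$ have maximum degree at most $r$.
Let $X\coloneqq|M\cap E(N)|$, $\lambda\coloneqq d^{-1}e(N)$, $Y\sim\Po(\lambda)$, and $\varepsilon\coloneqq r^2n^{-1}$.
Then $\dTV(X,Y)=O(\varepsilon)$.
Moreover, if $\varepsilon$ is sufficiently small in terms of $\delta$ and $\nu$, then $\bP[X=0]=(1+O(\varepsilon))e^{-\lambda}$.
\end{thm}

\begin{proof}
As $\dTV(X,Y)\leq1$, we may assume throughout that $\varepsilon$ is small.
Put $p_k\coloneqq\bP[X=k]$, $q_k\coloneqq\bP[Y=k]$, and $c\coloneqq e^{\lambda}p_0$, so that $p_0=cq_0$.
Note that $\lambda=O(r)$ and so $\bE[Y^2]=O(r^2)$.
The cases $k=1,2$ of~\eqref{eq:joint} give $\bE[X^2]=O(\lambda+\lambda^2)=O(r^2)$ too.
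By Markov's inequality, each of $X$ and $Y$ exceeds $\sqrt n$ with probability $O(\varepsilon)$.

Now let $1\leq k\leq\sqrt n$ and let $m_k$ be the number of matchings with $k$ edges in $N$.
An edge of $N$ meets at most $2r$ edges of $N$, itself included, so $0\leq e(N)^k-k!\,m_k\leq k(k-1)r\,e(N)^{k-1}$.
Equivalently,
\[0\leq q_k-e^{-\lambda}m_kd^{-k}\leq\frac rd(k-1)q_{k-1}.\]
Let $H\coloneqq G-E(N)$.
For a matching $F$ in $N$, exactly $\pma(H-V(F))$ perfect matchings of $G$ intersect $E(N)$ in $F$.
So Lemma~\ref{lm:ratio} gives $p_k=(1+O(\frac{k(k+r)}{n}))m_kd^{-k}p_0$, and therefore
\[|p_k-cq_k|=O\Big(\frac cn\Big)\big(k(k+r)q_k+r(k-1)q_{k-1}\big).\]
These errors sum to $O(\frac cn)(\bE[Y^2]+r\lambda)=O(c\varepsilon)$.
Adding the tails, we find that
\[D\coloneqq\sum_{k\geq0}|p_k-cq_k|=O((1+c)\varepsilon).\]
Since $|1-c|=|\sum_k(p_k-cq_k)|\leq D$ and $\varepsilon$ is small, it follows that $D=O(\varepsilon)$ and $c=1+O(\varepsilon)$.
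Finally, $2\dTV(X,Y)\leq D+|1-c|=O(\varepsilon)$.
\end{proof}

The union of $j$ disjoint perfect matchings is $j$-regular.
Applying the last assertion for $j=1,\dots,r-1$, we see that if $r=o(n^{\frac13})$, then $r$ independent samples from $U(\cP(G))$ are pairwise disjoint with probability $(1+O(r^3n^{-1}))e^{-\frac{n}{2d}\binom r2}$.
This contains~\cite[Corollary~3.2]{GJ}.

\subsection{Bipartite graphs}

Let $G$ now be bipartite with classes $A$ and $B$, each of size $n$.
Following~\cite{GJ}, call $G$ a \emph{bipartite robust $(\nu,\tau)$-expander} if, whenever $S\subseteq A$ and $\tau n\leq|S|\leq(1-\tau)n$, at least $|S|+\nu n$ vertices have $\nu n$ or more neighbours in $S$.
The next statement contains~\cite[Theorem~3.3]{GJ}.

\begin{thm}\label{thm:bip}
Let $\delta,\nu>0$, let $n$ be sufficiently large, and let $d\geq\delta n$.
The conclusions of Theorems~\ref{thm:edge}, \ref{thm:main}, and~\ref{thm:reg} hold for every $d$-regular bipartite robust $(\nu,\frac\delta2)$-expander $G$ with classes of size $n$.
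\end{thm}

\begin{proof}
By Hall's theorem, $G$ has a perfect matching.
Inequality~\eqref{eq:expand} holds for $S\subseteq A$, so the proof of Lemma~\ref{lm:max} applies to functions on $B$ and bijections $\pi\colon A\to B$.

In Lemma~\ref{lm:hole}, take $S\subseteq B$ and let $H$ have one more vertex in $B$ than in $A$.
Fix a vertex $a\in A\setminus V(H)$ and a bijection from $A\setminus(V(H)\cup\{a\})$ to $B\setminus V(H)$.
For $M\in\cQ(H)$, extend it to a bijection $A\to B$ by sending $a$ to $h(M)$ and each vertex of $A\cap V(H)$ to its partner in $M$.
The bijections associated with $M$ and $M'$ differ only at $a$ and $w$, and the rest of that proof is unchanged.

Lemma~\ref{lm:ratio} then follows whenever each of $V(H)$ and $U$ has equally many vertices in $A$ and $B$: in its proof, take $u\in B$ and $v,w\in A$.
The deductions of the three theorems use only such $H$ and $U$.
\end{proof}

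\end{document}
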